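\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm d}

\title{Subgraphs that reveal the geometry of scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric inhomogeneous random graphs explain the clustering of scale-free networks by a hidden space. The growth exponents of their subgraph counts do not depend on the dimension of this space. We determine which leading constants reveal it, when the norm and the connection function are unknown. For counts on vertices with prescribed large degrees we prove a dichotomy: together with edges and triangles, a pattern determines the dimension if and only if it is not a cactus, and in that case it also determines the entire connection function. Patterns on four vertices therefore suffice, whereas patterns on three vertices, and cycles of all lengths, do not. For degree exponents in $(2,3)$ we also give a polynomial-time algorithm that learns the geometry from one unlabelled graph of bounded average degree. It finds the dimension exactly, and the connection function and the norm with polynomially small error.
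\end{abstract}

\section{Introduction}

Counts of small subgraphs, or motifs, are a standard tool for comparing a network with a random graph model \cite{milo}. Hyperbolic random graphs \cite{krioukov} and geometric inhomogeneous random graphs (GIRGs) \cite{bkl} reproduce both heavy-tailed degrees and clustering, and they do so by placing the vertices in a hidden space. An observer sees only the graph. One would like to know what its subgraphs say about the dimension of the space, about its metric, and about the rule that turns distances into edges.

Michielan, Stegehuis and Walter \cite{msw} studied the count of an arbitrary fixed pattern in a GIRG. They split the count according to the weights and distances of the vertices, and described its growth exponent by an optimization problem. The optimal value does not depend on the dimension. For non-induced copies it does not depend on the decay of the connection probability either \cite[Propositions 2.2 and 2.3]{msw}. Information on these features must therefore be sought in the leading constants.

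So far the inverse problem has been treated within fixed families of models. Suitable subgraph statistics detect the \emph{presence} of geometry \cite{mls,ms}. Friedrich, G\"obel, Katzmann and Schiller \cite{fgks} recover the dimension of a threshold GIRG with the maximum norm from the clustering among vertices of nearly equal weight. They leave smooth connection probabilities for future work. For unweighted threshold graphs, Atamanchuk, Devroye and Lugosi \cite{adl} estimate the dimension of a Euclidean space, and Dubin, Gorski and Michelen \cite{dgm} distinguish between Riemannian manifolds. Within the hyperbolic family there are numerical methods, based on short chordless cycles \cite{abs} or on description length \cite{lya}. Without such a family there is a basic obstacle. Raising the dimension lowers the clustering, but so does softening the connection function, and the two effects might be impossible to separate.

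In this paper the dimension, the norm and the connection function are all unknown. We show that the obstacle is real for a large class of patterns: GIRGs of different dimensions can have the same degree-resolved counts, to leading order, of every graph built from edges and cycles by gluing at single vertices. We then show that \emph{every} other pattern removes the obstacle. The smallest such pattern is the diamond, which consists of two triangles sharing an edge. Finally, we give an efficient algorithm that recovers the dimension, the connection function and the norm at a polynomial rate. We are not aware of an earlier consistent estimator of any of the three in this generality.

Heavy tails make these results possible. A hub sees a group of nearby lighter vertices as a single point, so that its edges to the group probe the connection function without interference from the geometry. We combine this observation with the classical principle that triple correlations determine a function \cite{kotlarski,yi}. The algorithm uses common neighbours as a proxy for distance, an idea that appears for specific models in \cite{jpw,pak}. We use only the \emph{ranks} of these counts, which removes the need to know the model.

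\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and use $O,o,\Theta$ in the usual way. An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$. Lebesgue measure is denoted by $\vol$. The letters $c,C$ stand for positive constants that depend only on the model and on the objects fixed in a statement.

\subsection{Model}
A \emph{model} consists of the following data:
\begin{itemize}
\item a dimension $d\ge1$ and a norm $\|\cdot\|$ on $\R^d$ whose unit ball $K$ has volume one;
\item a nonincreasing, right-continuous \emph{connection function} $\varphi:[0,\infty)\to[0,1]$ with $m:=\int_0^\infty\varphi\in(0,\infty)$;
\item a positive random weight $W$ with $\Prob(W>x)=c_Wx^{1-\tau}(1+o(1))$, where $\tau>2$.
\end{itemize}
Each vertex $v\in[n]$ independently receives a weight $w_v$ distributed as $W$ and a uniform position $x_v$ on the torus $\R^d/n^{1/d}\mathbb Z^d$. The torus carries the quotient metric of the norm. Let $t_{uv}$ be the $d$th power of the distance between $x_u$ and $x_v$. Given weights and positions, the edges are independent, with probabilities
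\begin{equation}
p_{uv}=\varphi\Big(\frac{t_{uv}}{w_uw_v}\Big).
\end{equation}
Replacing $W$ by $sW$ and $\varphi(t)$ by $\varphi(s^2t)$ does not change the graph. We use this freedom to normalize
\begin{equation}\label{eq:norm}
m\,\E W=1,
\end{equation}
which makes the weight of a vertex its asymptotic expected degree. The GIRG of \cite{msw} is the case of the maximum norm with $\varphi(t)=\min\{1,(t_0/t)^\gamma\}$ or $\varphi(t)=\mathbf 1\{t<t_0\}$. We call the norm \emph{Euclidean} if $K$ is an ellipsoid.

For measurable $f\ge0$ we have $\int_{\R^d}f(\|x\|^d)\dd x=\int_0^\infty f$. The torus can be identified with a subset of $\R^d$ on which the distance to the origin equals the norm. Moreover, for some $c_0>0$, its balls of radius at most $(c_0n)^{1/d}$ are isometric to balls of the normed space.

\subsection{Subgraph counting}
Let $H$ be a connected graph on $[h]$, with $h\ge2$. For vertex sets $V_1,\dots,V_h$, let $N(H;V_1,\dots,V_h)$ be the number of tuples of distinct vertices $v_i\in V_i$ such that $v_iv_j$ is an edge whenever $ij\in E(H)$. As in \cite{msw}, we count within classes of vertices. Our classes are defined by degrees, so that the counts can be observed.

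The \emph{degree profile} of $H$ is the function
\begin{equation}\label{eq:T}
T_H(y)=\int_{(\R^d)^{h-1}}\prod_{ij\in E(H)}\varphi\Big(\frac{\|x_i-x_j\|^d}{y_iy_j}\Big)\dd x_2\cdots\dd x_h,\qquad x_1=0,\quad y\in(0,\infty)^h .
\end{equation}
It is positive, and it is finite because we may keep only the factors of a spanning tree. It is nondecreasing in each variable and homogeneous of degree $2(h-1)$, and hence continuous. By translation invariance the choice of the pinned vertex does not matter, and $T_H$ is the product of the profiles of the blocks of $H$. An edge has profile $my_1y_2$, so the profile of a tree depends on the model only through $m$. For a disconnected graph we let $T_H$ be the product over its components, with the value $1$ for a single vertex.

A \emph{cactus} is a connected graph in which every block is an edge or a cycle.

\subsection{Organization of the paper}
Section~\ref{sec:results} states the results. Section~\ref{sec:generic} contains the proofs that apply to general patterns, and Section~\ref{sec:specific} treats cacti and the diamond. The algorithm is analysed in Section~\ref{sec:alg}.

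\section{Results}\label{sec:results}

\subsection{Counts with prescribed degrees}
We first show that degree profiles can be read from the graph.

\begin{theorem}\label{thm:lln}
Let $H$ be a connected graph on $[h]$, and let $I_1,\dots,I_h\subset(0,\infty)$ be compact intervals of positive length. Let $\lambda=n^\alpha$, where $\alpha>0$ and $\alpha\,(2+h\max\{\tau-3,0\})<1$. Put $V_i=\{v:\deg v\in\lambda I_i\}$ and $I=I_1\times\dots\times I_h$. Then, in probability,
\[
\Big(\frac n{\lambda^2}\Big)^{h-1}\frac{N(H;V_1,\dots,V_h)}{|V_1|\cdots|V_h|}\longrightarrow
\frac{\int_IT_H(y)\prod_iy_i^{-\tau}\dd y}{\int_I\prod_iy_i^{-\tau}\dd y}.
\]
\end{theorem}

For $\tau\in(2,3)$ every $\alpha<1/2$ is allowed. As the box $I$ shrinks to a point $y$, the limit tends to $T_H(y)$. Two models with different profiles $T_H$ are thus told apart, w.h.p., by one normalized count of copies of $H$.

\subsection{Which subgraphs reveal the geometry}
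Our first main result classifies the patterns that can see the dimension.

\begin{theorem}\label{thm:main}
Let $\mathcal F$ be a family of connected graphs that contains the edge and the triangle.
\begin{enumerate}
\item[(i)] Suppose that some member of $\mathcal F$ is not a cactus. If two models have the same profile $T_H$ for every $H\in\mathcal F$, then they have the same dimension and the same connection function. Moreover, if one of their norms is Euclidean, then so is the other.
\item[(ii)] Suppose that every member of $\mathcal F$ is a cactus. Fix dimensions $d\ne d'$, a weight law, and an exponent $1<\gamma<1+2/\max\{d,d'\}$. Then there are two models of dimensions $d$ and $d'$ that have the same profile $T_H$ for every $H\in\mathcal F$. Both have the given weight law, a Euclidean norm, and a connection function of order $t^{-\gamma}$ at infinity.
\end{enumerate}
\end{theorem}

In part (i) the two norms are arbitrary and need not be related. The models in part (ii) are explicit. In both of them the cycle of length $\ell$ has profile
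\begin{equation}\label{eq:cycle}
T_{C_\ell}(y)=m^{\ell-1}\prod_{i=1}^\ell y_i^2\;\Big(\sum_{i=1}^\ell(y_iy_{i+1})^{\gamma-1}\Big)^{-1/(\gamma-1)},\qquad y_{\ell+1}=y_1 .
\end{equation}

\begin{corollary}\label{cor:diamond}
The profiles of the edge and the diamond determine the dimension and the connection function. The profiles of all connected graphs on at most three vertices do not determine the dimension.
\end{corollary}

\subsection{Learning the geometry}\label{sec:algorithm}
The following algorithm receives only the graph and a tuning parameter $\eta\in(0,1/4)$. Put
\[
a=n^{1/2},\qquad b=n^{1/2-\eta},\qquad\Lambda=ab,\qquad\eps=n^{-\eta^2}.
\]
Let $A$ and $B$ be the sets of vertices with degree in $[a,2a]$ and in $[b,2b]$, respectively. Fix any $u_0\in A$.

\begin{enumerate}
\item \emph{Distances.} For $u\in A$ and $v\in B$, let $J(u,v)$ be the number of common neighbours of $u$ and $v$, divided by $\deg v$. Put
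\[
\hat t(u,v)=\frac n{|B|}\,\#\{v'\in B:J(u,v')\ge J(u,v)\}.
\]
\item \emph{Dimension.} Let $\Lambda^*$ be the maximum of $\hat t(u,v')$ over all $u,u'\in A$ and $v,v'\in B$ for which $\hat t(u,v)$, $\hat t(u',v)$ and $\hat t(u',v')$ are at most $\Lambda$. Let $\hat d$ be the integer nearest to $\log_3(\Lambda^*/\Lambda)$.
\item \emph{Connection function.} Put
\[
\hat\Psi(s)=\frac{n\cdot\#\{v\in B:\ v\text{ is adjacent to }u_0,\ \hat t(u_0,v)\le s\deg u_0\deg v\}}{\deg u_0\sum_{v\in B}\deg v}.
\]
Let $s_j=j\eps^{1/2}$. On $[s_{j-1},s_j)$, for $1\le j\le\lceil\eps^{-3/4}\rceil$, set $\hat\varphi=\eps^{-1/2}(\hat\Psi(s_j)-\hat\Psi(s_{j-1}))$. Elsewhere set $\hat\varphi=0$.
\item \emph{Norm.} Let $B_0=\{v\in B:\hat t(u_0,v)\le\Lambda\}$ and fix $v_0\in B_0$. Draw $\lceil\log n\rceil$ \emph{anchors} independently and uniformly from $A_0=\{u\in A:\hat t(u,v_0)\le\eps^{-1/2}\Lambda\}$. For each tuple $(u_1,\dots,u_{\hat d})$ of anchors, form the convex hull of the points
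\[
\big((\hat t(u_i,v)/\Lambda)^{1/\hat d}\big)_{i\le\hat d}\,,\qquad v\in B_0 .
\]
Let $P$ be a hull of largest volume, and put $\hat K=\frac12\{z-z':z,z'\in P\}$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
Suppose that $\tau\in(2,3)$, and that for some $\delta>0$ and $\gamma>1$,
\begin{equation}\label{eq:tails}
\Prob(W>x)=c_Wx^{1-\tau}\big(1+O(x^{-\delta})\big),\qquad\varphi(t)=O(t^{-\gamma}).
\end{equation}
There are $\eta_0,\zeta>0$, depending on the model, with the following property. If $(\log n)^{-1/4}\le\eta\le\eta_0$, then w.h.p.\ the algorithm runs in polynomial time and
\[
\hat d=d,\qquad\int_0^\infty|\hat\varphi-\varphi|\le\eps^\zeta,\qquad(1-\eps^\zeta)\,GK\subseteq\hat K\subseteq(1+\eps^\zeta)\,GK
\]
for some invertible linear map $G$.
\end{theorem}

A small fixed $\eta$ gives errors that are negative powers of $n$. The choice $\eta=(\log n)^{-1/4}$ requires no knowledge of the model, and is consistent for every model that satisfies the hypotheses. The map $G$ is a choice of coordinates, so the last assertion is convergence in the Banach--Mazur distance.

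\subsection{Discussion}

\paragraph{When triangles are enough.}
Proposition~\ref{prop:dim} below shows that triangles determine $d$ once $\varphi$ is known. By Lemma~\ref{lem:heavy}, the edge and the triangle also determine $\int\varphi^2/\int\varphi$. For $\varphi(t)=\min\{1,(t_0/t)^\gamma\}$ this ratio is $2(\gamma-1)/(2\gamma-1)$, so they determine $\gamma$, then $t_0$, and then $d$. Within the family of \cite{msw}, degree-resolved triangles therefore identify the dimension for every $\gamma$. Theorem~\ref{thm:main}(ii) shows that such a conclusion depends on the assumed form of $\varphi$.

\paragraph{Induced subgraphs.}
An induced count is an alternating sum of counts of supergraphs on the same vertex set, and general counts are sums of induced ones. Hence the connected induced patterns on at most four vertices determine $d$ and $\varphi$, and those on at most three vertices do not. Chordless $4$-cycles, which are used in \cite{abs}, involve the diamond and are not covered by Theorem~\ref{thm:main}(ii).

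\paragraph{What remains open.}
The algorithm recovers the norm from counts of common neighbours, which grow with $n$. We do not know whether patterns of size bounded in terms of $d$ determine every norm. Theorem~\ref{thm:main}(ii) concerns leading constants at large degrees, and says nothing about lower-order terms or about vertices of bounded degree. We have not tried to optimize the rate in Theorem~\ref{thm:alg}.

\section{Proofs for generic subgraphs}\label{sec:generic}

We first prove Theorem~\ref{thm:lln} by the second moment method. We then prove Theorem~\ref{thm:main}(i) in three steps: we extract a triple correlation of $\varphi$, invert it, and use $\varphi$ to recover the triangle inequality of the hidden space.

\subsection{Convergence of the counts}
Put $M(s)=\int_s^\infty\varphi$. Given $x_v$ and $w_v=w$, the degree of $v$ is binomial, with a mean $D_n(w)$ that is nondecreasing in $w$. Integrating over a ball of volume $c_0n$ for the lower bound, and over $\R^d$ for the upper bound, we obtain from \eqref{eq:norm} that
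\begin{equation}\label{eq:deg}
\Big(1-\frac1n\Big)\,w\,\Big(1-\E\Big[W\,M\Big(\frac{c_0n}{wW}\Big)\Big]\Big)\le D_n(w)\le w .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
By \eqref{eq:deg} and dominated convergence, $D_n(\lambda y)/\lambda\to y$ for every $y>0$. Fix $y$ and $\kappa>0$. Chernoff's inequality and a union bound show that, w.h.p., all vertices of weight at least $(1+\kappa)\lambda y$ have degree above $\lambda y$, and all vertices of weight at most $(1-\kappa)\lambda y$ have degree below $\lambda y$. Both $N$ and $|V_i|$ are monotone in the sets $V_i$, and the limits computed below are continuous in the endpoints of the intervals. We may therefore assume that $V_i=\{v:w_v\in\lambda I_i\}$.

Condition on $h$ given vertices having weights $\lambda y_1,\dots,\lambda y_h$. After rescaling space by $\lambda^{2/d}$, the probability that they carry a copy of $H$ becomes $(\lambda^2/n)^{h-1}T^{(n)}(y)$. Here $T^{(n)}$ is the integral \eqref{eq:T} on a torus of volume $n/\lambda^2\to\infty$. Take the displacements along a spanning tree of $H$ as variables of integration. The factors of the tree dominate the integrand, so $T^{(n)}(y)\to T_H(y)$. The convergence is locally uniform, because the functions are monotone and the limit is continuous.

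Put $M_j=n\lambda^{-2+j(3-\tau)}$. The tail of $W$ now gives
\[
\E N=(1+o(1))\,M_h\,\big(c_W(\tau-1)\big)^h\int_IT_H(y)\prod_iy_i^{-\tau}\dd y .
\]
The indicators of disjoint tuples are independent. Two copies that share $j\ge1$ vertices form a connected graph on $2h-j$ vertices. Keeping only a spanning tree of this graph, we see that the expected number of such pairs is $O(M_{2h-j})=O(M_h^2/M_j)$. The assumption on $\alpha$ gives $M_j\to\infty$ for $1\le j\le h$, so $N/\E N\to1$ in probability. Finally, $|V_i|$ is binomial and $|V_i|/M_1\to c_W(\tau-1)\int_{I_i}y^{-\tau}\dd y$ in probability. Since $M_1^h=(n/\lambda^2)^{h-1}M_h$, the theorem follows.
\end{proof}

\subsection{Extracting a triple correlation}
For a nonempty set $S$ of indices define
\[
\Phi(y_S)=\int_0^\infty\prod_{i\in S}\varphi(t/y_i)\dd t\in(0,\infty).
\]
This function involves neither the dimension nor the norm. It equals $my_i$ when $S=\{i\}$. By monotone convergence,
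\begin{equation}\label{eq:Philim}
\lim_{y_i\to\infty}\Phi(y_S)=\varphi(0)\,\Phi(y_{S\setminus\{i\}})\qquad(i\in S,\ |S|\ge2).
\end{equation}

\begin{lemma}\label{lem:heavy}
Let $u$ be a vertex of a graph $F$. Partition the neighbours of $u$ into nonempty sets $S_1,\dots,S_r$ according to their component in $F-u$. Then
\[
\lim_{y_u\to\infty}y_u^{-r}\,T_F(y)=T_{F-u}(y)\prod_{j=1}^r\Phi(y_{S_j}).
\]
\end{lemma}

\begin{proof}
Both sides factor over the components of $F-u$. We may thus assume that $F-u$ is connected and that $u$ has a nonempty set $S$ of neighbours. Pin a vertex $i\in S$ at the origin and substitute $x_u=y_u^{1/d}z$. Then $y_u^{-1}T_F(y)$ is the integral of the integrand of $T_{F-u}$ multiplied by
\[
\prod_{k\in S}\varphi\big(\|z-y_u^{-1/d}x_k\|^d/y_k\big).
\]
This product is at most $\varphi(\|z\|^d/y_i)$, which is integrable in $z$. Since $\varphi$ has countably many discontinuities, the product converges to $\prod_{k\in S}\varphi(\|z\|^d/y_k)$ for almost every $z$. Dominated convergence gives the claim.
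\end{proof}

From now on, primes refer to a second model.

\begin{proposition}\label{prop:triple}
Suppose that two models have the same profiles for the edge, for the triangle, and for a connected graph $H$ that is not a cactus. Then $m=m'$, $\varphi(0)=\varphi'(0)$, and $\Phi(y_1,y_2,y_3)=\Phi'(y_1,y_2,y_3)$ for all $y$.
\end{proposition}

\begin{proof}
Write $\rho_F=T_F/T_F'$ and $\rho(S)=\Phi(y_S)/\Phi'(y_S)$, with $\rho(\varnothing)=1$. These are positive functions of $y$, and Lemma~\ref{lem:heavy} gives
\begin{equation}\label{eq:rho1}
\lim_{y_u\to\infty}\rho_F=\rho_{F-u}\prod_j\rho(S_j).
\end{equation}
The edge gives $m=m'$. Hence $\rho_F=1$ for every forest $F$, and $\rho(S)=1$ when $|S|=1$. Applying \eqref{eq:rho1} to the triangle shows that $\rho(S)=1$ when $|S|=2$. Now \eqref{eq:Philim} yields $\varphi(0)=\varphi'(0)$, and therefore
\begin{equation}\label{eq:rho2}
\lim_{y_i\to\infty}\rho(S)=\rho(S\setminus\{i\})\qquad\text{for all $S$ and all $i\in S$}.
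\end{equation}

Since $H$ is not a cactus, it has a $2$-connected block that is not a cycle. Some vertex $u$ has three neighbours in this block, say $1,2,3$. They lie in the same component of $H-u$.

Start from the identity $\rho_H=1$ and let $y_u\to\infty$. Then let the remaining variables other than $y_1,y_2,y_3$ tend to infinity, one after another. By \eqref{eq:rho1} and \eqref{eq:rho2}, each stage produces an identity
\[
\rho_F\prod_k\rho(R_k)=1,
\]
where $F$ is the subgraph induced by the remaining vertices and the $R_k$ are sets of remaining vertices. The first stage creates a set that contains $\{1,2,3\}$, and this set never loses these three elements. At the end, $F$ is a forest or a triangle on $\{1,2,3\}$, so $\rho_F=1$. Sets of size at most two also contribute $1$. We are left with $\rho(\{1,2,3\})^p=1$ for some $p\ge1$, which proves the claim.
\end{proof}

\subsection{Recovering the connection function and the dimension}
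For $0<z\le1$ let $\tilde\varphi(z)=\int_0^\infty\varphi(t)t^{z-1}\dd t\in(0,\infty)$. A change of variables gives
\begin{equation}\label{eq:mellin}
\int_0^\infty\varphi(t/s)\,s^{-z-1}\dd s=t^{-z}\tilde\varphi(z)\qquad(t>0).
\end{equation}
We use the standard fact that a positive measure on $(0,\infty)^k$ is determined by its Mellin transform on any nonempty open subset of $\R^k$ where the transform is finite. The next proof is a version of Kotlarski's argument \cite{kotlarski}.

\begin{proposition}\label{prop:phi}
The conclusions of Proposition~\ref{prop:triple} imply that $\varphi=\varphi'$.
\end{proposition}

\begin{proof}
Let $z_1,z_2>0$ with $z_1+z_2<1$. By Tonelli's theorem and \eqref{eq:mellin},
\[
\iint\Phi(y_1,y_2,1)\,y_1^{-z_1-1}y_2^{-z_2-1}\dd y_1\dd y_2=\tilde\varphi(z_1)\,\tilde\varphi(z_2)\,\tilde\varphi(1-z_1-z_2).
\]
The smooth function $g=\log\tilde\varphi-\log\widetilde{\varphi'}$ on $(0,1)$ therefore satisfies
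\[
g(z_1)+g(z_2)+g(1-z_1-z_2)=0 .
\]
Differentiating in $z_1$ shows that the derivative of $g$ takes equal values at any two points with sum less than one. So $g$ is affine. As $z\downarrow0$ we have $z\tilde\varphi(z)\to\varphi(0)$, and as $z\uparrow1$ we have $\tilde\varphi(z)\to m$. Hence $g$ tends to zero at both endpoints, and $g=0$. It follows that $\varphi=\varphi'$ almost everywhere, and by right-continuity everywhere.
\end{proof}

\begin{proposition}\label{prop:dim}
The function $\varphi$ and the profile of the triangle determine $d$, and they determine whether the norm is Euclidean.
\end{proposition}

\begin{proof}
The map $y\mapsto(y_1y_2,y_2y_3,y_1y_3)$ is a bijection of $(0,\infty)^3$. The profile of the triangle therefore determines
\[
Q(s_1,s_2)=\iint\varphi\big(\|x\|^d/s_1\big)\,\varphi\big(\|x-v\|^d/s_2\big)\,\varphi\big(\|v\|^d\big)\dd x\dd v\qquad(s_1,s_2>0).
\]
Write $v=t^{1/d}e$ with $\|e\|=1$. Then $\dd v=\dd t\,\sigma(\mathrm de)$ for a probability measure $\sigma$ on the unit sphere of the norm. Let $\omega$ be the image of $\dd x\,\sigma(\mathrm de)$ under the map
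\[
(x,e)\longmapsto\big(\|x\|^d,\|x-e\|^d\big).
\]
Take $z_1,z_2\in(0,1)$ with $z_1+z_2>1$. The integral $Z(z_1,z_2)=\int t_1^{-z_1}t_2^{-z_2}\dd\omega$ is finite. Indeed, the singularities at $x=0$ and $x=e$ are integrable because $z_1,z_2<1$, and the tail is integrable because $z_1+z_2>1$. Using \eqref{eq:mellin} and replacing $x$ by $t^{1/d}x$, we find
\[
\iint Q(s_1,s_2)\,s_1^{-z_1-1}s_2^{-z_2-1}\dd s_1\dd s_2=\tilde\varphi(z_1)\,\tilde\varphi(z_2)\,\tilde\varphi(2-z_1-z_2)\,Z(z_1,z_2).
\]
The three factors in front of $Z$ are known, finite and positive. So $Z$ is determined on an open set, and hence $\omega$ is determined.

By the triangle inequality, $\max\{\|x\|,\|x-e\|\}\ge1/2$. Values arbitrarily close to $1/2$ occur for all $x$ near $e/2$. Therefore
\[
\inf\{s:\omega([0,s]^2)>0\}=2^{-d},
\]
and $d$ is determined.

The measure $\omega$ also determines
\[
\vol\{(x,v):x,\,v,\,x-v\in K\}=\int_0^1t\,\omega([0,1/t]^2)\dd t .
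\]
By Burchard's characterization of equality in the Riesz rearrangement inequality \cite{burchard}, the left side has the same value as for a Euclidean ball of volume one exactly when $K$ is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Apply Propositions~\ref{prop:triple}, \ref{prop:phi} and \ref{prop:dim} in this order.
\end{proof}

\section{Proofs for specific subgraphs}\label{sec:specific}

\subsection{Proof for cacti}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $\theta=\gamma-1$, $m=1/\E W$ and $\beta=m\,\Gamma(1+1/\theta)$. In dimension $d$, take the multiple $\|\cdot\|$ of the standard Euclidean norm whose unit ball has volume one. Define $f$ by its Fourier transform,
\[
\int f(x)e^{-2\pi i\langle\xi,x\rangle}\dd x=m\exp\big(-(\beta\|\xi\|^d)^\theta\big).
\]
Then $f/m$ is the density of an isotropic stable law of index $\theta d\in(0,2)$. Such a density is a mixture of centred isotropic Gaussian densities, so it is radially decreasing. It is of order $\|x\|^{-d-\theta d}$ at infinity \cite{bg}. Fourier inversion gives $f(0)=m\int_0^\infty e^{-(\beta t)^\theta}\dd t=1$. Thus $f(x)=\varphi(\|x\|^d)$ for a connection function $\varphi$ that has integral $m$ and is of order $t^{-\gamma}$ at infinity.

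The function $x\mapsto\varphi(\|x\|^d/s)$ has Fourier transform $sm\exp(-(\beta s\|\xi\|^d)^\theta)$. The profile of a cycle is the value at the origin of the convolution of these functions, with $s_i=y_iy_{i+1}$. By Fourier inversion it equals
\[
m^\ell\prod_is_i\int_0^\infty\exp\Big(-(\beta t)^\theta\sum_is_i^\theta\Big)\dd t=m^{\ell-1}\prod_is_i\,\Big(\sum_is_i^\theta\Big)^{-1/\theta}.
\]
This is \eqref{eq:cycle}, and it does not involve $d$. Neither does the profile of an edge. Since profiles factor over blocks, the same construction in dimension $d'$ gives the same profile for every cactus.
\end{proof}

\subsection{Proof for the diamond}

\begin{proof}[Proof of Corollary~\ref{cor:diamond}]
Write the diamond as the path $1,2,3$ together with a vertex $4$ adjacent to all three. The edge determines $m$. Letting $y_4\to\infty$ in Lemma~\ref{lem:heavy} gives $\Phi(y_1,y_2,y_3)$ multiplied by the profile of the path, which is known. By \eqref{eq:Philim} we obtain $\varphi(0)\Phi(y_1,y_2)$ and $\varphi(0)^2m$. So $\varphi(0)$ and the two-variable function $\Phi$ are determined.

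Letting $y_1\to\infty$ instead gives $\Phi(y_2,y_4)$ multiplied by the profile of the triangle on $\{2,3,4\}$. Hence the profile of the triangle is determined, and Theorem~\ref{thm:main}(i) applies. The second assertion follows from Theorem~\ref{thm:main}(ii), since every connected graph on at most three vertices is a cactus.
\end{proof}

\section{Proof for the algorithm}\label{sec:alg}

We may assume that $\delta\le3-\tau$. Put $\beta=\min\{\gamma-1,(\tau-2)/2\}$. Then, for all $s>0$,
\begin{equation}\label{eq:beta}
\varphi(s)\le Cs^{-1-\beta},\qquad M(s)\le Cs^{-\beta},\qquad\E\big[W^{1+\beta}\min\{1,W/s\}\big]\le Cs^{2+\beta-\tau},
\end{equation}
and $\E W^{1+\beta}<\infty$. The third bound follows by integrating by parts against $\Prob(W>x)\le Cx^{1-\tau}$, using $\beta<\tau-2<1$.

We have $n^{-\eta_0^2}\le\eps\le e^{-\sqrt{\log n}}$ and $\Lambda/\eps=o(n)$. By decreasing $\eta_0$ we can make $\eps$ larger than any fixed negative power of $n$. Each concentration statement below is Chernoff's inequality for a sum of independent indicators, with an error of $\eps$ times a quantity that is at least the mean and at least a fixed power of $n$. For small $\eta_0$, polynomially many such statements hold simultaneously w.h.p.

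\subsection{Degrees and numbers of vertices}
By \eqref{eq:deg} and \eqref{eq:beta}, $D_n(w)=(1+o(\eps))w$ uniformly for $w\le4a$. Hence, w.h.p.,
\begin{equation}\label{eq:degw}
|\deg v-w_v|\le\eps w_v/2\qquad\text{whenever }w_v\in[b/2,4a].
\end{equation}
By monotonicity of $D_n$, w.h.p.\ no other vertex has its degree in $[b,2a]$. Let $A^\pm$ be the set of vertices with weight in $[(1\mp\eps)a,\,2(1\pm\eps)a]$, and define $B^\pm$ in the same way. Then $A^-\subseteq A\subseteq A^+$ and $B^-\subseteq B\subseteq B^+$.

Let $p_a=\Prob(a\le W\le2a)$, and define $p_b$ likewise. By \eqref{eq:tails}, a vertex belongs to $A^\pm$ with probability $(1+O(\eps))p_a$, and to $B^\pm$ with probability $(1+O(\eps))p_b$. Moreover,
\[
\eps\Lambda p_b\ge c\,\eps\Lambda p_a\ge c\,n^{(3-\tau)/2-\eta-\eta^2}.
\]
Fix a deterministic list of polynomially many Borel subsets $U$ of the torus, each of volume at least $\eps\Lambda$. Then, w.h.p., for every $U$ in the list and every vertex $u$,
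\begin{equation}\label{eq:count}
\#\{v\in A:x_v\in x_u+U\}=(1+O(\eps))\,p_a\vol(U).
\end{equation}
The same holds for $A^\pm$, and with $p_b$ for $B$ and $B^\pm$.

We include in the list the whole torus, and balls around the origin whose volumes form a geometric progression of ratio $1+\eps$. By monotonicity,
\begin{equation}\label{eq:rank}
\frac n{|B|}\,\#\{v\in B:t_{uv}\le t\}=(1+O(\eps))\,t\qquad(u\in A,\ \eps\Lambda\le t\le2\Lambda/\eps).
\end{equation}
We also include a polynomial covering of the torus by balls of volume $\eps\Lambda$. It follows that
\begin{equation}\label{eq:net}
\text{every point of the torus is within distance $C(\eps\Lambda)^{1/d}$ of both $A$ and $B$.}
\end{equation}

\subsection{Ranks measure distances}
Let $[t]$ denote the point of the interval $[\eps\Lambda,\Lambda/\eps]$ nearest to $t$.

\begin{proposition}\label{prop:dist}
W.h.p., $[\hat t(u,v)]=(1+O(\eps))\,[t_{uv}]$ for all $u\in A$ and $v\in B$.
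\end{proposition}

\begin{proof}
\emph{Step 1: a power law.} Put $F(s)=\E[W\varphi(s/W)]$. Write $\varphi(t)=\pi((t,\infty))$ for a finite measure $\pi$ on $(0,\infty)$, which has first moment $m$. By \eqref{eq:tails},
\[
\E[W\mathbf 1\{W>x\}]=c_1x^{2-\tau}+O(x^{2-\tau-\delta})\qquad\text{uniformly for }x>0,
\]
with $c_1>0$. Take $x=s/r$ and integrate against $\pi(\mathrm dr)$. Since $0<\tau-2+\delta\le1$, both terms are integrable, and
\begin{equation}\label{eq:F}
mF(s)=c_*s^{2-\tau}\big(1+O(s^{-\delta})\big)\qquad\text{for some }c_*>0 .
\end{equation}

\emph{Step 2: the expected number of common neighbours.} Condition on the weights and positions of $u\in A^+$ and $v\in B^+$. Their number of common neighbours is binomial with parameters $n-2$ and $q/n$, where
\[
q=\E\int\varphi\Big(\frac{\operatorname{dist}(z,x_v)^d}{w_vW}\Big)\,\varphi\Big(\frac{\operatorname{dist}(z,x_u)^d}{w_uW}\Big)\dd z .
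\]
Fix $t\in[\eps\Lambda,2\Lambda/\eps]$ and put $r=\eps^dt$. Call $z$ \emph{near} if $\operatorname{dist}(z,x_v)^d\le r$, and \emph{far} otherwise. We will bound all errors by a constant multiple of
\[
\mathcal E=\E\Big[w_vW\Big(\frac{w_vW}r\Big)^\beta\min\Big\{1,\frac{w_uW}r\Big\}\Big].
\]

Suppose that $t_{uv}\ge t$. For near $z$, the second factor in the definition of $q$ is at most $\varphi((1-\eps)^dt/(w_uW))$. The integral over far $z$ has two bounds. Bounding the second factor by one gives $w_vW\,M(r/(w_vW))$. Bounding the first factor by its largest value gives $\varphi(r/(w_vW))\,mw_uW$. By \eqref{eq:beta},
\[
q\le mw_vF\big((1-\eps)^dt/w_u\big)+C\mathcal E .
\]

Suppose instead that $t_{uv}\le t$. For near $z$, the second factor is at least $\varphi((1+\eps)^dt/(w_uW))$. This number is at most $C\min\{1,w_uW/r\}$, because $\varphi(s)\le m/s$. The integral of the first factor over near $z$ equals $w_vW(m-M(r/(w_vW)))$. Hence
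\[
q\ge mw_vF\big((1+\eps)^dt/w_u\big)-C\mathcal E .
\]

The third bound in \eqref{eq:beta}, with $s=r/w_u$, gives
\[
\mathcal E\le Cw_v\Big(\frac{w_v}{w_u}\Big)^\beta\Big(\frac r{w_u}\Big)^{2-\tau}\le Cn^{-\eta\beta}\eps^{-d}\,w_v\Big(\frac t{w_u}\Big)^{2-\tau}.
\]
For $\eta_0\le\beta/(d+1)$ we have $n^{-\eta\beta}\eps^{-d}\le\eps$. Also $t/w_u\ge c\eps b$, so the relative error in \eqref{eq:F} is $O(\eps)$.

\emph{Step 3: concentration.} Throughout the range of $t$ we have $w_v(t/w_u)^{2-\tau}\ge c\eps b^{3-\tau}$. W.h.p., for all pairs $u,v$, the number of common neighbours differs from $q$ by at most $\eps(q+\eps b^{3-\tau})$. Combining this with Step 2 and \eqref{eq:degw}, we get for all $u\in A$, $v\in B$ and $t\in[\eps\Lambda,2\Lambda/\eps]$ that
\begin{align*}
t_{uv}\le t&\ \Longrightarrow\ J(u,v)\ge(1-C\eps)\,c_*(t/w_u)^{2-\tau},\\
t_{uv}\ge t&\ \Longrightarrow\ J(u,v)\le(1+C\eps)\,c_*(t/w_u)^{2-\tau}.
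\end{align*}
Since $\tau>2$, there is a constant $C_1$ such that, for $t\in[\eps\Lambda,\Lambda/\eps]$,
\[
t_{uv}\le t\quad\text{and}\quad t_{uv'}\ge(1+C_1\eps)t\quad\Longrightarrow\quad J(u,v)>J(u,v').
\]

If $t_{uv}\le t$, then every vertex $v'$ counted in $\hat t(u,v)$ has $t_{uv'}<(1+C_1\eps)t$. By \eqref{eq:rank}, $\hat t(u,v)\le(1+C\eps)t$. If $t_{uv}\ge(1+C_1\eps)t$, then every $v'\in B$ with $t_{uv'}\le t$ is counted, and $\hat t(u,v)\ge(1-C\eps)t$. These two implications give the proposition.
\end{proof}

\subsection{The three estimators}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We work on the events established above.

\emph{Dimension.} For a quadruple admitted in step 2 of the algorithm, the three distances are at most $(1+o(1))\Lambda^{1/d}$. The triangle inequality and Proposition~\ref{prop:dist} give $\Lambda^*\le(3^d+o(1))\Lambda$. Conversely, fix $\kappa\in(0,1)$ and take four points on a line, with consecutive distances $(1-\kappa)\Lambda^{1/d}$. By \eqref{eq:net} there are vertices $u,v,u',v'$, alternately in $A$ and $B$, within distance $o(\Lambda^{1/d})$ of these points. They are admitted, so $\Lambda^*\ge(3^d(1-\kappa)^d-o(1))\Lambda$. Thus $\hat d=d$. In a fixed dimension, every step of the algorithm takes polynomial time.

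\emph{Connection function.} Put $\Psi(s)=\int_0^s\varphi$, and let $\eps^{1/2}/2\le s\le3\eps^{-1/4}$. Condition on all weights and on the position of a vertex $u\in A^+$. For $v\in B^+$, the events
\[
\{v\text{ is adjacent to }u,\ \ t_{uv}\le sw_uw_v\}
\]
are independent, with probabilities $w_uw_v\Psi(s)/n$. The sum of these probabilities over $B^\pm$ is at least $c\,\eps^{1/2}ab^{2-\tau}$. So, w.h.p., for all $u\in A^+$ and all $s$ in any fixed polynomial grid, the number of these events that occur in $B^\pm$ is
\[
(1+O(\eps))\,\frac{w_u\Psi(s)}n\sum_{v\in B^\pm}w_v .
\]
By \eqref{eq:degw} and \eqref{eq:count}, both sums $\sum_{v\in B^\pm}w_v$ equal $(1+O(\eps))\sum_{v\in B}\deg v$.

Let $j\ge1$ be an index used in step 3. By Proposition~\ref{prop:dist} and \eqref{eq:degw}, the condition $\hat t(u_0,v)\le s_j\deg u_0\deg v$ lies between the two conditions $t_{u_0v}\le(1\pm C\eps)s_jw_{u_0}w_v$. Concavity gives $\Psi((1\pm C\eps)s)=(1+O(\eps))\Psi(s)$. Hence $\hat\Psi(s_j)=\Psi(s_j)+O(\eps)$. Also $\hat\Psi(0)=\Psi(0)=0$.

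Let $\bar\varphi$ be the step function built from $\Psi$ as $\hat\varphi$ is built from $\hat\Psi$. Summing over the $O(\eps^{-3/4})$ intervals gives $\int|\hat\varphi-\bar\varphi|=O(\eps^{1/4})$. Since $\varphi$ is monotone,
\[
\int|\bar\varphi-\varphi|\le\eps^{1/2}+M(\eps^{-1/4})=O(\eps^{1/2}+\eps^{\beta/4}).
\]
This proves the bound for $\hat\varphi$.

\emph{Norm.} Put $R=\eps^{-1/(2d)}$. For a vertex $v$ with $t_{u_0v}\le\Lambda/\eps$, let $\xi_v=(x_v-x_{u_0})/\Lambda^{1/d}\in\R^d$. Proposition~\ref{prop:dist} and \eqref{eq:net} have three consequences.
\begin{itemize}
\item The set $\{\xi_v:v\in B_0\}$ is within Hausdorff distance $O(\eps^{1/d})$ of $K$.
\item The set $A_0$ contains every $u\in A$ with $\xi_u\in\frac12RK$, and all its members satisfy $\xi_u\in2RK$. In particular $|A_0|=\Theta(R^d\Lambda p_a)$, by \eqref{eq:count}.
\item For $u\in A_0$ and $v\in B_0$,
\begin{equation}\label{eq:coord}
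(\hat t(u,v)/\Lambda)^{1/d}=\|\xi_u-\xi_v\|+O(\eps R+\eps^{1/d})=\|\xi_u-\xi_v\|+O(R^{-1/2}).
\end{equation}
\end{itemize}

We claim that the distance to a typical anchor is almost an affine function on $2K$. The norm has a gradient $g(p)$ at almost every $p$. Call $p\in2RK$ \emph{good} if $g(p)$ exists and
\[
h_p(x):=\|p-x\|-\|p\|+\langle g(p),x\rangle\le R^{-1/2}\qquad\text{for all }x\in2K .
\]
The function $h_p$ is convex and nonnegative, and
\[
h_p(x)+h_p(-x)=\Delta_x(p):=\|p+x\|+\|p-x\|-2\|p\| .
\]
So the maximum of $h_p$ on $2K$ is at most the sum of $\Delta_x(p)$ over the vertices $x$ of a fixed cube containing $2K$. For fixed $x$, the function $\Delta_x$ is the difference between the bounded function $p\mapsto\|p+x\|-\|p\|$ and its translate by $x$. Therefore $\int_{2RK}\Delta_x(p)\dd p=O(R^{d-1})$. By Markov's inequality, the points of $2RK$ that are not good have volume $O(R^{d-1/2})$.

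Apply \eqref{eq:count} to this deterministic set, scaled by $\Lambda^{1/d}$ and enlarged if necessary. It shows that $\xi_u$ fails to be good for only a fraction $O(R^{-1/2})$ of the vertices $u\in A_0$. Since $R^{-1/2}\log n\to0$, w.h.p.\ all anchors are good.

For a tuple $u_1,\dots,u_d$ of anchors, let $G$ be the matrix with rows $g(\xi_{u_i})$. Its entries are bounded. By \eqref{eq:coord} and the symmetry of $K$, the hull formed in step 4 is within Hausdorff distance $O(R^{-1/2})$ of a translate of $GK$. In particular, its volume is $|\det G|+o(1)$.

It remains to find one tuple whose determinant is bounded away from zero. The gradient is homogeneous of degree zero, and its essential range spans $\R^d$. Otherwise the norm would be constant along some direction. So there are sets $U_1,\dots,U_d\subseteq K$ of positive volume such that $|\det(g(p_i))_{i\le d}|\ge c$ whenever $p_i\in U_i$ for all $i$. By \eqref{eq:count}, each set $\frac12RU_i$ contains $\xi_u$ for a fraction of the vertices $u\in A_0$ that is bounded away from zero. W.h.p.\ each of these sets therefore contains an anchor.

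Consequently the hull $P$ of largest volume comes from a matrix with $|\det G|\ge c/2$, so $G^{-1}$ is bounded. The support functions of $\hat K$ and $GK$ differ by $O(R^{-1/2})$ on the unit sphere, and that of $GK$ is bounded below there. Hence
\[
(1-CR^{-1/2})\,GK\subseteq\hat K\subseteq(1+CR^{-1/2})\,GK .
\]
Since $R^{-1/2}=\eps^{1/(4d)}$, the theorem holds with any positive $\zeta<\min\{\beta/4,\,1/(4d)\}$.
\end{proof}

\end{document}
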